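\documentclass[12pt,reqno]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{quest}[thm]{Question}

\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\renewcommand{\Pr}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\eps}{\epsilon}
\newcommand{\cP}{\mathcal P}
\newcommand{\cG}{\mathcal G}
\newcommand{\cB}{\mathcal B}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{The reverse Littlewood--Offord problem in groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Beck's solution of a problem of Erd\H{o}s shows that a randomly signed sum of $n$ bounded vectors in $\RR^d$ is bounded with probability $\Omega(n^{-d/2})$. We determine the finitely generated groups $\Gamma$ in which such a statement holds. Randomly signed products $g_1^{\eps_1}\cdots g_n^{\eps_n}$ of bounded elements are always bounded with probability $\Omega(n^{-\alpha})$, for some $\alpha=\alpha(\Gamma)$, if and only if $\Gamma$ is virtually abelian and its holonomy group has odd order. The best exponent is then half the rank of $\Gamma$. The main step extends Beck's estimate from translations to rigid motions, by a pinning argument that needs no mixing or non-degeneracy assumption.
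\end{abstract}

\maketitle

\section{Introduction}

Littlewood--Offord theory concerns the distribution of the random sum $\eps_1v_1+\dots+\eps_nv_n$, where the $v_i$ are fixed vectors and the $\eps_i$ are independent Rademacher signs, each uniform on $\{-1,+1\}$. The `forward' problems, which go back to Littlewood and Offord~\cite{LO} and Erd\H{o}s~\cite{Erdos}, ask how likely this sum can be to fall in a small set. The `reverse' problems ask how unlikely it can be to fall near the origin. The first of these appears in~\cite{Erdos}, where Erd\H{o}s conjectured a lower bound of order $1/n$ for unit vectors in the plane. After a necessary correction to the radius, this was proved by Beck~\cite{Beck}, in all dimensions.

\begin{thm}[Beck]\label{thm:Beck}
For each $d\ge1$ there is $c_d>0$ such that all vectors $v_1,\dots,v_n\in\RR^d$ of Euclidean norm at most $1$ satisfy
\[
\Pr\big[\|\eps_1v_1+\dots+\eps_nv_n\|\le\sqrt d\,\big]\ge c_d\,n^{-d/2}.
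\]
\end{thm}

He, Ju\v skevi\v cius, Narayanan and Spiro~\cite{HJNS} found an elementary proof of the planar case by pairing up the vectors. Their questions led to a study of the role played by the parity of $n$; see Hollom, Portier and Souza~\cite{HPS}, Hollom and Sorkin~\cite{HS}, and Zhao and Li~\cite{ZL}.

The forward theory has been carried over to signed products $g_1^{\eps_1}\cdots g_n^{\eps_n}$ in non-abelian groups by Tiep and Vu~\cite{TV}, Nguyen~\cite{Nguyen}, and Ju\v skevi\v cius and \v Semetulskis~\cite{JS}. Here we take up the reverse problem in this setting. Say that a group $\Gamma$ \emph{satisfies a reverse Littlewood--Offord inequality with exponent $\alpha$} if, for every finite $S\subseteq\Gamma$, there are a finite $U\subseteq\Gamma$ and a constant $c>0$ such that
\[
\Pr\big[g_1^{\eps_1}g_2^{\eps_2}\cdots g_n^{\eps_n}\in U\big]\ge c\,n^{-\alpha}
\qquad\text{for all $n\ge1$ and all $g_1,\dots,g_n\in S$.}
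\]
By Theorem~\ref{thm:Beck}, the group $\ZZ^d$ does so with exponent $d/2$. We also consider the same notion for \emph{lazy signs}, which take the values $-1,0,+1$ with probabilities $1/4,1/2,1/4$.

On a group with polynomial growth of degree $D$, simple random walk returns to the identity at time $2n$ with probability of order $n^{-D/2}$; see~\cite{HSC}. This suggests that polynomial growth should be the deciding condition. The answer turns out to be much more restrictive, and it involves a parity condition.

To state it, recall that a finitely generated group $\Gamma$ is \emph{virtually abelian} if it has a normal subgroup $A\cong\ZZ^d$ of finite index. The number $d$ is the \emph{rank} of $\Gamma$, and the finite group of automorphisms of $A$ induced by conjugation is its \emph{holonomy group}. Neither depends, up to isomorphism, on the choice of $A$. Our main result is the following.

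\begin{thm}\label{thm:main}
A finitely generated group $\Gamma$ satisfies a reverse Littlewood--Offord inequality with some exponent if and only if it is virtually abelian and its holonomy group has odd order. In this case, if $\Gamma$ has rank $d$, then the inequality holds with exponent $d/2$ and with no smaller exponent.

For lazy signs, the same statement is true without the condition on the holonomy group.
\end{thm}

For example, the bound $\Omega(1/n)$ of Erd\H{o}s holds in the wallpaper group $\ZZ^2\rtimes\ZZ/3\ZZ$, but no bound at all holds in $\ZZ^2\rtimes\ZZ/4\ZZ$. The discrete Heisenberg group admits no exponent, even for lazy signs. Any symmetric random element of $S$ has the law of $g^{\eps}$ for an independent random $g\in S$. Hence the lower bound in Theorem~\ref{thm:main} applies to every walk with independent symmetric steps in $S$, however the step distributions vary with time.

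Most of the work lies in proving this lower bound, and we do so in a form that is uniform over all bounded steps. Given a finite subgroup $F$ of the orthogonal group $O(d)$, let $\RR^d\rtimes F$ be the group of rigid motions $x\mapsto v+fx$ with $v\in\RR^d$ and $f\in F$.

\begin{thm}\label{thm:motions}
For all $d,q\ge1$ there are $r,c>0$ with the following property. Let $F\le O(d)$ have order $q$, and let $g_1,\dots,g_n\in\RR^d\rtimes F$ satisfy $\|g_k(0)\|\le1$ for all $k$. Suppose that $\eps_1,\dots,\eps_n$ are independent lazy signs, or that they are independent Rademacher signs and $q$ is odd. Then
\[
\Pr\big[\|g_1^{\eps_1}\cdots g_n^{\eps_n}(0)\|\le r\big]\ge c\,n^{-d/2}.
\]
\end{thm}

When $F$ is trivial this is Theorem~\ref{thm:Beck}, except that we do not recover the sharp radius. In general the radius has to grow with $q$, and the probability can be exponentially small if $F$ is infinite; see Proposition~\ref{prop:rotation}.

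The point $g_1^{\eps_1}\cdots g_n^{\eps_n}(0)$ is an additive functional of an inhomogeneous Markov chain on $F$. The closest earlier results that we know are the local limit theorems of Dolgopyat~\cite{Dolgopyat} for independent vectors, and of Dolgopyat and Sarig~\cite{DS} for uniformly elliptic chains. They do not apply here, since our chain may take arbitrarily long to mix, and the sum need not be close to any Gaussian. Approximation by a martingale is also not enough by itself: when the covariance of a martingale is random, its small-ball probabilities can differ from the Gaussian ones by a power of $n$~\cite{AZ,GPZ}.

Section~\ref{sec:pinning} contains the pinning argument, which is the main new ingredient. We deduce Theorems~\ref{thm:motions} and~\ref{thm:main} in Section~\ref{sec:proofs}, and Section~\ref{sec:conc} lists some problems that remain open.

\section{The Pinning Argument}\label{sec:pinning}

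Throughout this section we work under the hypotheses of Theorem~\ref{thm:motions}. The letters $C$ and $c$ denote positive constants that depend only on $d$ and $q$ and may change from line to line. We put $\delta=4^{-q}$. For a symmetric matrix $M$ we write $M[\theta]=\theta^{T}M\theta$, and $\preceq$ is the positive semidefinite order.

We identify the motion $x\mapsto v+fx$ with the pair $(v,f)$, so that $(v,f)(v',f')=(v+fv',ff')$. Write $g_k=(v_k,f_k)$ and $g_k^{\eps_k}=(w_k,\phi_k)$, and note that $\|w_k\|\le1$. For an interval of integers $I=(s,t]$, let $(Z_I,\phi_I)$ be the ordered product of the $g_k^{\eps_k}$ with $k\in I$. We call $X_t=Z_{(0,t]}$ the \emph{position} and $Y_t=\phi_{(0,t]}$ the \emph{frame} at time $t$. The \emph{displacement} over $I$ is
\[
\Delta_I=X_t-X_s=Y_sZ_I=\sum_{k\in I}Y_{k-1}w_k .
\]
If we cut $(0,n]$ into intervals and condition on the frames at the cut points, then we are just conditioning on the value of each $\phi_I$. The signs in different intervals therefore remain independent, and so do the displacements.

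We would like to estimate $\Pr[\|X_n\|\le r]$ by Fourier inversion. The difficulty is that a few rotations can decide the directions in which long stretches of the walk spread out. The law of $X_n$ may then be a mixture of components with very different shapes, and rare, degenerate components may dominate the Fourier integral. We deal with this in two stages. First, we pin the frame at a bounded number of times to a trajectory that maximises a determinant. This fixes the shape. Second, we reveal the frame at many more times, on $d$ different scales at once, and discard the atypical outcomes. The result is the following proposition.

\begin{prop}\label{prop:pinning}
There is $K=K(d,q)\ge1$ such that the following holds whenever $\tau>0$ is small enough in terms of $d,q$, and $R$ is large enough in terms of $d,q,\tau$. Let $\gamma$ be an independent standard Gaussian vector. There are a matrix $Q$ with
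\[
R^2\,\Id\preceq Q\preceq(R^2+Kn)\,\Id
\]
and finitely many disjoint events, independent of $\gamma$ and of total probability at least $e^{-K/\tau}$, such that conditionally on any one of them the characteristic function $\chi$ of $X_n+R\gamma$ has the following properties.
\begin{enumerate}[(a)]
\item For some vector $\mu$ and matrix $B$ with $Q^{-1}[\mu]\le K$ and $K^{-1}Q\preceq B\preceq KQ$,
\[
\big|\chi(\theta)-e^{i\langle\theta,\mu\rangle-B[\theta]/2}\big|\le K\sqrt\tau\,Q[\theta]^{3/2}\qquad\text{for all }\theta\in\RR^d .
\]
\item If $\|\theta\|\le1/K$, then $|\chi(\theta)|\le e^{-Q[\theta]/K}$.
\end{enumerate}
\end{prop}

The events here are allowed to depend on auxiliary randomness. We start with two lemmas, whose proofs are the only places where laziness or the parity of $q$ is used directly. Part (b) of the first is an observation familiar from the study of consensus dynamics; see Lorenz~\cite{Lorenz}. Let $S_k=S_k^{-1}\subseteq F$ be the set of possible values of $\phi_k$.

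\begin{lemma}\label{lem:support}
\leavevmode
\begin{enumerate}[(a)]
\item Every $A\subseteq F$ satisfies $|AS_k|\ge|A|$, and if equality holds then $AS_k=Af_k=A$.
\item For every interval $I$, each possible value of $\phi_I$ has probability at least $\delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
For lazy signs, $AS_k$ contains $A$ and $Af_k$, which gives (a). For Rademacher signs, $AS_k=Af_k\cup Af_k^{-1}$, so equality forces $Af_k^2=A$. As $q$ is odd, $f_k$ is a power of $f_k^2$, and (a) follows.

For (b), follow the law of $\phi_{(s,t]}$ as $t$ increases. Its support grows in size at most $q-1$ times, and at each such step its smallest atom shrinks by a factor of at most $4$. At any other step the support is invariant by (a), so each new atom is an average of old atoms.
\end{proof}

The next lemma says that conditioning on the final frame creates only a bounded drift, however long the interval is. Its proof uses the fact that a symmetric averaging process has bounded total variation; see Chazelle~\cite{Chazelle} for general results of this kind.

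\begin{lemma}\label{lem:drift}
For every interval $I$ and every possible value $h$ of $\phi_I$, we have $\|\EE[Z_I\mid\phi_I=h]\|\le4q^2/\delta$.
\end{lemma}

\begin{proof}
For a function $a\colon F\to[0,1]$, put $(P_ka)(f)=\EE\,a(f\phi_k)$ and
\[
D_k(a)=\sum_{f}|a(ff_k)-a(f)|,\qquad \Psi(a)=\sum_{f,f'}|a(f)-a(f')| .
\]
We first show that
\begin{equation}\label{eq:variation}
D_k(a)\le2q\,\big(\Psi(a)-\Psi(P_ka)\big).
\end{equation}
Let $U_{f,f'}=a(f\phi_k)-a(f'\phi_k^{-1})$. Then $\sum|U_{f,f'}|=\Psi(a)$ for every outcome, while $\sum|\EE U_{f,f'}|=\Psi(P_ka)$. So $\Psi(a)-\Psi(P_ka)$ is the sum of the non-negative terms $\EE|U_{f,f'}|-|\EE U_{f,f'}|$. For lazy signs, $U_{f,ff_k}$ equals $a(f)-a(ff_k)$ when $\eps_k=0$ and the negative of this when $\eps_k=1$. The pairs $(f,ff_k)$ thus contribute at least $D_k(a)/2$. For Rademacher signs, $U_{f,f}$ is symmetric, so the pairs $(f,f)$ contribute $\sum_f|a(ff_k^2)-a(f)|$. This is at least $D_k(a)/q$ by the triangle inequality, since $f_k=(f_k^2)^{(q+1)/2}$. This proves~\eqref{eq:variation}.

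Now let $I=(s,t]$, and put $a_k(f)=\Pr[\phi_{(s,k]}=f]$ and $b_k(f)=\Pr[f\phi_{(k,t]}=h]$. Then $a_k=P_ka_{k-1}$ and $b_{k-1}=P_kb_k$. As $a_s$ and $b_t$ are indicators of single points, $\Psi(a_s),\Psi(b_t)\le2q$. Summing~\eqref{eq:variation} gives
\begin{equation}\label{eq:total}
\sum_{k\in I}D_k(a_{k-1})\le4q^2\qquad\text{and}\qquad\sum_{k\in I}D_k(b_k)\le4q^2 .
\end{equation}
We have $\EE[Z_I\mathbf 1_{\phi_I=h}]=\sum_{k\in I}u_k$, where
\[
u_k=\EE\sum_fa_{k-1}(f)\,b_k(f\phi_k)\,fw_k=-\EE\sum_fa_{k-1}(f\phi_k)\,b_k(f)\,fw_k .
\]
For the second equality, replace $(w_k,\phi_k)$ by its inverse $(-\phi_k^{-1}w_k,\phi_k^{-1})$, which has the same law, and then replace $f$ by $f\phi_k$. Averaging the two expressions yields $\|u_k\|\le(D_k(a_{k-1})+D_k(b_k))/2$. The lemma follows from~\eqref{eq:total} and Lemma~\ref{lem:support}(b).
\end{proof}

Lemma~\ref{lem:drift} lets us correct the walk to a martingale, in the manner of Gordin~\cite{Gordin}. Put
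\[
m_k=\EE Z_{(k,n]},\qquad \xi_k=w_k+\phi_km_k-m_{k-1},\qquad \Sigma_k=\EE\,\xi_k\xi_k^{T}.
\]
Then $\|m_k\|,\|\xi_k\|\le C$, the vector $\xi_k$ is a function of $\eps_k$ with mean zero, and
\begin{equation}\label{eq:martingale}
\sum_{k\in I}\phi_{(s,k-1]}\,\xi_k=Z_I+\phi_Im_t-m_s\qquad\text{for }I=(s,t].
\end{equation}
Since each value of $\eps_k$ has probability at least $1/4$, we always have $\xi_k\xi_k^T\preceq4\Sigma_k$.

A \emph{pinning} consists of a partition of $(0,n]$ into intervals, called \emph{segments}, and an event $\cP$ of positive probability that prescribes the frames at the ends of the segments. Given a pinning and a number $R\ge1$, let $\Phi_t$ be the set of values that $Y_t$ can take on $\cP$, and define
\[
Q_I=\sum_{k\in I}\ \sum_{f\in\Phi_{k-1}}f\,\Sigma_kf^{T},\qquad Q=R^2\,\Id+Q_{(0,n]} .
\]
Thus $Q$ counts the covariance of each step in every frame that the step can still have. By Lemma~\ref{lem:support}(b), conditionally on $\cP$, each $f\in\Phi_t$ is taken by $Y_t$ with probability at least $\delta^2$. Similarly, each possible pair of frames at two times in one segment has conditional probability at least $\delta^3$.

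We want a pinning in which no segment accounts for a noticeable part of $Q$ in any direction. This requirement is circular, since adding a pin may shrink $Q$ drastically. An extremal choice removes the circularity.

\begin{lemma}\label{lem:pin}
If $0<\tau\le1/4$ and $R$ is large enough in terms of $d,q,\tau$, then there is a pinning with at most $2d/\tau$ segments in which every segment $J$ satisfies $\tr(Q^{-1}Q_J)\le C\tau$.
\end{lemma}

\begin{proof}
A \emph{trajectory} is a possible value $y=(y_0,\dots,y_n)$ of $Y=(Y_0,\dots,Y_n)$. For an interval $I$, write $G_I(y)=\sum_{k\in I}y_{k-1}\Sigma_ky_{k-1}^T$. Choose a trajectory $y^*$ that maximises the determinant of
\[
G=R^2\,\Id+G_{(0,n]}(y^*).
\]
Give each interval $I$ the weight $\tr(G^{-1}G_I(y^*))$. The total weight is at most $d$, and a single step has weight at most $C/R^2\le\tau$. So we can greedily cut $(0,n]$ into at most $d/\tau+1\le 2d/\tau$ segments, each of weight at most $2\tau$. Let $\cP$ be the event that $Y$ agrees with $y^*$ at the ends of these segments.

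Fix a segment $J$ and a trajectory $y$ that agrees with $y^*$ at both ends of $J$. Following $y$ on $J$ and $y^*$ elsewhere gives another trajectory. Hence, with $U=G^{-1/2}G_J(y^*)G^{-1/2}$ and $V=G^{-1/2}G_J(y)G^{-1/2}$, maximality gives
\[
1\ge\det(\Id-U+V)\ge\det(\Id-U)\,\big(1+\tr((\Id-U)^{-1}V)\big)\ge(1-\tr U)(1+\tr V).
\]
As $\tr U\le2\tau\le1/2$, we get $\tr V\le4\tau$. In other words, $\tr(G^{-1}G_J(Y))\le4\tau$ always holds on $\cP$. Finally, $Q\succeq G$ because $y^*_t\in\Phi_t$ for all $t$, and $Q_J\preceq\delta^{-2}\,\EE[G_J(Y)\mid\cP]$. Therefore $\tr(Q^{-1}Q_J)\le4\tau/\delta^2$.
\end{proof}

From now on we fix the pinning given by Lemma~\ref{lem:pin}. Call an interval $I=(s,t]$ inside a segment a \emph{block} if either $t=s+1$, or else $\Phi_s=\dots=\Phi_t$ and $\Phi_sf_k=\Phi_s$ for all $k\in I$. Subintervals of blocks are blocks. Let $\widetilde\Delta_I$ be $\Delta_I$ minus its conditional mean given $(Y_s,Y_t)$, and let $V_I$ be its conditional covariance matrix given $(Y_s,Y_t)$. The next lemma shows that revealing the frames at the two ends of a block destroys only a bounded amount of its variance, up to a constant factor.

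\begin{lemma}\label{lem:blocks}
Every segment can be partitioned into at most $4q$ blocks. Moreover, every block $I=(s,t]$ has the following properties.
\begin{enumerate}[(a)]
\item On $\cP$, we have $\EE[\langle\theta,\widetilde\Delta_I\rangle^4\mid Y_s,Y_t]\le C\,Q_I[\theta]^2$ for all $\theta$. In particular, $V_I\preceq CQ_I$.
\item $\EE[V_I\mid\cP]\succeq c\,Q_I-C\,\Id$.
\end{enumerate}
\end{lemma}

\begin{proof}
Within a segment we have $\Phi_t=\Phi_t^-\cap\Phi_t^+$, where $\Phi_t^-$ is the set of frames at time $t$ that can be reached from the left pin, and $\Phi_t^+$ is the set from which the right pin can be reached. These satisfy $\Phi_k^-=\Phi_{k-1}^-S_k$ and $\Phi_{k-1}^+=\Phi_k^+S_k$. There are at most $2(q-1)$ steps at which one of the two sets changes size. At any other step $k$, both are unchanged and invariant under $f_k$, by Lemma~\ref{lem:support}(a). This gives the partition.

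For $f\in\Phi_s$, consider the martingale sum
\[
N_f=\sum_{k\in I}f\phi_{(s,k-1]}\,\xi_k
\]
under the original, unconditioned law of the signs. As $I$ is a block, $f\phi_{(s,k-1]}$ always lies in $\Phi_{k-1}$. So the square of the $k$th increment of $\langle\theta,N_f\rangle$ is at most $4Q_{\{k\}}[\theta]$, and the Azuma--Hoeffding inequality gives $\EE\langle\theta,N_f\rangle^4\le C\,Q_I[\theta]^2$. Conditioning on $\phi_I$ multiplies this bound by at most $1/\delta$, and then centring multiplies it by at most $16$. By~\eqref{eq:martingale}, $N_f$ and $fZ_I$ differ by a constant once $\phi_I$ is given. This proves (a).

Part (b) is trivial for a single step, since then $Q_I\preceq C\,\Id$. Otherwise, let $f$ be uniform on $\Phi_s$ and independent of the signs. Then each $f\phi_{(s,k-1]}$ is uniform on $\Phi_s$, so $\EE N_fN_f^T=Q_I/|\Phi_s|$. By~\eqref{eq:martingale} and Lemma~\ref{lem:drift}, the conditional mean of $N_f$ given $(f,f\phi_I)$ has norm at most $C$. Hence
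\[
\EE\,\mathrm{Cov}(fZ_I\mid f,f\phi_I)\succeq Q_I/q-C\,\Id .
\]
Every possible value of $(f,f\phi_I)$ lies in $\Phi_s\times\Phi_t$, so it is also a possible value of $(Y_s,Y_t)$ on $\cP$, where it has probability at least $\delta^3$. Since covariance matrices are positive semidefinite, $\EE[V_I\mid\cP]$ dominates $\delta^3$ times the left-hand side above.
\end{proof}

Short blocks make the characteristic function decay at high frequencies, but they may destroy the variance in directions where $Q$ is small. Long blocks have the opposite effect. We therefore use one block size for each eigenvalue of $Q$.

\begin{proof}[Proof of Proposition~\ref{prop:pinning}]
Clearly $R^2\,\Id\preceq Q\preceq(R^2+Cn)\Id$, and $\Pr[\cP]\ge\delta^{2d/\tau}$ by Lemma~\ref{lem:support}(b). For the rest of the proof we condition on $\cP$. Let $\lambda_1\ge\dots\ge\lambda_d\ge R^2$ be the eigenvalues of $Q$. Fix a corresponding orthonormal basis of eigenvectors, and let $E_j$ be the span of the first $j$ of them. Let $L$ be a large constant, to be fixed below in terms of $d$ and $q$.

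For each $j\le d$ we build a partition $\cB_j$ of $(0,n]$ into blocks. Give an interval $I$ the weight $\tr((Q+\lambda_j\Id)^{-1}Q_I)$. The total weight is at most $d$, and a single step has weight at most $L/\lambda_j$. Start from the partition into at most $8qd/\tau$ blocks supplied by Lemma~\ref{lem:blocks}. Cut each of these into pieces of weight at most $2L/\lambda_j$, all but the last having weight at least $L/\lambda_j$. If $R$ is large, then
\begin{equation}\label{eq:count}
|\cB_j|\le d\lambda_j/L+8qd/\tau\le2d\lambda_j/L,
\end{equation}
and every $I\in\cB_j$ satisfies
\begin{equation}\label{eq:size}
Q_I[\theta]\le2L\big(Q[\theta]/\lambda_j+\|\theta\|^2\big)\qquad\text{for all }\theta .
\end{equation}

Now give each segment an independent, uniformly random \emph{level} in $\{1,\dots,d\}$, and cut the segments of level $j$ according to $\cB_j$. Let $\cG$ record the levels and the frames at the ends of all the resulting blocks. Given $\cG$, the position $X_n$ is a sum of independent displacements, one for each block. Let $A_j$ be the sum of the matrices $V_I$ over the blocks of level $j$, and put
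\[
B_j=A_j+R^2\,\Id,\qquad B=A_1+\dots+A_d+R^2\,\Id,\qquad\mu=\EE[X_n\mid\cG].
\]
By Lemma~\ref{lem:blocks}(a), we always have $B_j\preceq B\preceq CQ$.

\begin{claim}\label{cl:good}
There is $c_1=c_1(d,q)>0$ such that, with probability at least $1/2$, we have $Q^{-1}[\mu]\le C$ and
\begin{equation}\label{eq:good}
B_j[\theta]\ge c_1Q[\theta]\qquad\text{for all $j\le d$ and all $\theta\in E_j$.}
\end{equation}
\end{claim}

\begin{proof}
By Lemma~\ref{lem:blocks}(b) and~\eqref{eq:count},
\[
\EE A_j=\frac1d\sum_{I\in\cB_j}\EE V_I\succeq\frac cd\,Q_{(0,n]}-\frac{2C\lambda_j}{L}\,\Id ,
\]
where $c$ and $C$ do not depend on $L$. We can therefore fix $c_1$, and then $L$, so that $\EE B_j\succeq3c_1Q-c_1\lambda_j\Id$.

The segments make independent contributions to $A_j$, and that of a segment $J$ lies between $0$ and $CQ_J$. In the Hilbert--Schmidt norm, Lemma~\ref{lem:pin} thus gives
\[
\EE\big\|Q^{-1/2}(A_j-\EE A_j)Q^{-1/2}\big\|_{\mathrm{HS}}^2\le C\sum_J\tr(Q^{-1}Q_J)^2\le C\tau\sum_J\tr(Q^{-1}Q_J)\le C\tau .
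\]
If $\tau$ is small, then with probability at least $3/4$ we have $B_j\succeq2c_1Q-c_1\lambda_j\Id$ for all $j$. This implies~\eqref{eq:good}, because $\lambda_j\|\theta\|^2\le Q[\theta]$ on $E_j$.

Next, each segment $J$ is a union of at most $4q$ blocks, so Lemmas~\ref{lem:drift} and~\ref{lem:blocks}(a) give $\EE\Delta_J\Delta_J^T\preceq C(Q_J+\Id)$. Also $\|\EE\Delta_J\|\le C$ by Lemma~\ref{lem:drift}. The $\Delta_J$ are independent and there are at most $2d/\tau$ of them. Hence, for large $R$,
\[
\EE\,Q^{-1}[\mu]\le\EE\,Q^{-1}[X_n]\le C\sum_J\tr(Q^{-1}Q_J)+\frac{C}{\tau^2R^2}\le C .
\]
By Markov's inequality, $Q^{-1}[\mu]\le4C$ with probability at least $3/4$.
\end{proof}

The events in the proposition are the outcomes of $\cG$ within $\cP$ that satisfy Claim~\ref{cl:good}. Their total unconditional probability is at least $\delta^{2d/\tau}/2$. Fix one of them. The case $j=d$ of~\eqref{eq:good} shows that $B\succeq c_1Q$. If $\psi_I$ denotes the conditional characteristic function of $\widetilde\Delta_I$, then
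\[
\chi(\theta)=e^{i\langle\theta,\mu\rangle-R^2\|\theta\|^2/2}\prod_I\psi_I(\theta),
\]
where the product is over all the blocks. Write $T=Q[\theta]$, so that $\sum_IQ_I[\theta]\le T$.

By Taylor's theorem and Lemma~\ref{lem:blocks}(a), we have $|\psi_I(\theta)-e^{-V_I[\theta]/2}|\le C\,Q_I[\theta]^{3/2}$. Each block lies in a segment, so $Q_I[\theta]\le C\tau T$ by Lemma~\ref{lem:pin}. The sum of these errors is therefore at most $C\sqrt\tau\,T^{3/2}$, which proves (a).

For (b), suppose that $\|\theta\|\le\eta$, where $\eta\le1/2$ is a small constant. Then $T\le\eta^2\lambda_1$, so there is a largest $j$ with $\lambda_j\ge T/\eta$. We use only the blocks of level $j$. By~\eqref{eq:size}, each of them has $Q_I[\theta]\le4L\eta$. Applying $\cos x\le1-x^2/2+x^4/24$ to the difference of two independent copies of $\langle\theta,\widetilde\Delta_I\rangle$ gives $|\psi_I(\theta)|^2\le1-V_I[\theta]+C\,Q_I[\theta]^2$. Thus
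\[
|\chi(\theta)|^2\le\exp\big(-B_j[\theta]+C\eta T\big).
\]
Write $\theta=\theta'+\theta''$ with $\theta'\in E_j$ and $\theta''\perp E_j$. The eigenvalues after the $j$th are smaller than $T/\eta$, so $Q[\theta'']\le\eta T$ and $Q[\theta']\ge T/2$. By~\eqref{eq:good} and the bound $B_j\preceq CQ$,
\[
B_j[\theta]\ge\tfrac12B_j[\theta']-B_j[\theta'']\ge(c_1/4-C\eta)\,T .
\]
If $\eta$ is small enough in terms of $d$ and $q$, then $|\chi(\theta)|^2\le e^{-c_1T/8}$, as required.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

Theorem~\ref{thm:motions} now follows by a standard smoothing argument.

\begin{proof}[Proof of Theorem~\ref{thm:motions}]
Let $K$ be as in Proposition~\ref{prop:pinning}. Fix a probability density $\kappa$ in the Schwartz class whose characteristic function $\hat\kappa$ vanishes outside the ball of radius $1/K$. For instance, take a multiple of $|\hat u|^2$, where $u\ne0$ is smooth and supported in the ball of radius $1/2K$. Let $\zeta$ be an independent vector with density $\kappa$.

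Condition on one of the events of the proposition, and let $p$ be the density of $X_n+R\gamma+\zeta$. Fourier inversion, with the substitution $\theta=Q^{-1/2}z$, gives
\[
\sqrt{\det Q}\;p(x)=(2\pi)^{-d}\int e^{-i\langle\theta,x\rangle}\chi(\theta)\hat\kappa(\theta)\,dz .
\]
By (b), the integrand has modulus at most $e^{-\|z\|^2/K}$. Hence $p\le C/\sqrt{\det Q}$ everywhere.

We have $|\hat\kappa(\theta)-1|\le C\|\theta\|\le C\|z\|/R$. Together with (a) and (b), this gives
\[
\big|\chi(\theta)\hat\kappa(\theta)-e^{i\langle\theta,\mu\rangle-B[\theta]/2}\big|\le\min\Big\{2e^{-\|z\|^2/2K},\ K\sqrt\tau\,\|z\|^3+C\|z\|/R\Big\}.
\]
The integral of the right-hand side tends to $0$ as $\tau\to0$ and $R\to\infty$. On the other hand,
\[
(2\pi)^{-d}\int e^{i\langle\theta,\mu\rangle-B[\theta]/2}\,dz=\Big(\frac{\det Q}{(2\pi)^d\det B}\Big)^{1/2}e^{-B^{-1}[\mu]/2}\ge(2\pi K)^{-d/2}e^{-K^2/2}.
\]
We may therefore fix $\tau$ and $R$, in terms of $d$ and $q$ only, so that $p(0)\ge c/\sqrt{\det Q}$.

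It remains to remove the smoothing. The density $h$ of $R\gamma+\zeta$ is now a fixed, strictly positive Schwartz function, and $p(x)=\EE\,h(x-X_n)$. The upper bound on $p$ shows that $X_n$ lies in any given unit cube with probability at most $C/\sqrt{\det Q}$. Summing over cubes and using the decay of $h$, we find $r=r(d,q)$ such that the outcomes with $\|X_n\|>r$ contribute at most half of $p(0)$. As $h$ is bounded, the conditional probability that $\|X_n\|\le r$ is at least $c/\sqrt{\det Q}\ge c\,(R^2+Kn)^{-d/2}$. The events on which we conditioned have total probability at least $e^{-K/\tau}$, so we are done.
\end{proof}

To apply this to an abstract group, we need the following standard fact. We include its short proof.

\begin{lemma}\label{lem:embed}
Let $A\cong\ZZ^d$ be a normal subgroup of finite index in $\Gamma$, and let $F$ be the holonomy group, acting on $A\otimes\RR\cong\RR^d$. There is a homomorphism $g\mapsto(v(g),f(g))$ from $\Gamma$ to $\RR^d\rtimes F$ such that $f(g)$ is conjugation by $g$ and $v(a)=a$ for all $a\in A$. For each $r$, only finitely many $g\in\Gamma$ have $\|v(g)\|\le r$.
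\end{lemma}

\begin{proof}
Give $A\otimes\RR$ an $F$-invariant inner product. Fix a set of coset representatives for $A$, and define $\beta\colon\Gamma\to A$ by $\beta(at)=a$ for $a\in A$ and each representative $t$. The vector $\beta(gx)-f(g)\beta(x)$ depends only on $g$ and the coset $Ax$. Let $v(g)$ be its average over the cosets. Since left multiplication by $g'$ permutes the cosets, $v(gg')=v(g)+f(g)v(g')$. Clearly $v(a)=a$, so $v(at)=a+v(t)$, which gives the last assertion.
\end{proof}

We turn to the obstructions, of which there are three. The first is growth, and here we quote two classical results. Let $V(r)$ be the size of the ball of radius $r$ in a Cayley graph of $\Gamma$. Gromov's theorem~\cite{Gromov}, in the form given by van den Dries and Wilkie~\cite{DW}, says that if $\Gamma$ is not virtually nilpotent, then $V(r)/r^D\to\infty$ for every $D$. A theorem of Varopoulos (see~\cite[Chapter~VI]{VSC}) says that if $V(r)=\Omega(r^D)$, then the simple random walk $(W_n)$, lazy or not, satisfies $\sup_x\Pr[W_n=x]=O(n^{-D/2})$.

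\begin{lemma}\label{lem:growth}
If a finitely generated group satisfies a reverse Littlewood--Offord inequality, for Rademacher or for lazy signs, then it is virtually nilpotent.
\end{lemma}

\begin{proof}
Let $S$ be a finite symmetric generating set, and average the inequality over independent uniform choices of $g_1,\dots,g_n\in S$. This gives $\Pr[W_n\in U]\ge cn^{-\alpha}$ for a finite set $U$, and the two results above apply.
\end{proof}

The second obstruction is the discrete Heisenberg group. The example rests on the fact that the signed area of closed polygons with prescribed edge directions can be a definite quadratic form; see Bavard and Ghys~\cite{BG} for the signature of this form in general.

\begin{lemma}\label{lem:heisenberg}
Let $\Gamma$ be finitely generated and virtually nilpotent, but not virtually abelian. Then $\Gamma$ satisfies no reverse Littlewood--Offord inequality, for Rademacher or for lazy signs.
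\end{lemma}

\begin{proof}
The group $\Gamma$ has a torsion-free nilpotent subgroup $N$ of finite index, which is not abelian. Choose $x$ in the second centre of $N$ but not in the centre, and $y\in N$ not commuting with $x$. Then $z=[x,y]$ is central in $N$ and has infinite order. If $x^ay^bz^e=1$, then taking commutators with $y$ and $x$ shows that $a=b=0$, and so $e=0$. Thus $\langle x,y\rangle$ is the discrete Heisenberg group. We identify it with the set of triples $(a,b,e)\in\ZZ^3$ with $e\equiv ab\pmod 2$, under the product
\[
(a,b,e)(a',b',e')=(a+a',\ b+b',\ e+e'+ab'-a'b).
\]

Fix $\ell\ge2$ and put $h_j=(1,2j,0)$ for $1\le j\le\ell$. Consider the sequence of length $n=\ell m$ consisting of $m$ copies of $h_1$, then $m$ copies of $h_2$, and so on. Its signed product is $h_1^{s_1}\cdots h_\ell^{s_\ell}$, where the $s_j$ are independent sums of $m$ signs. Write $T_k=s_1+\dots+s_k$. The first coordinate of the product is $T_\ell$, and the third is
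\[
2\sum_{i<j}(j-i)s_is_j=2\sum_{k=1}^{\ell-1}T_k(T_\ell-T_k)=\frac{(\ell-1)T_\ell^2}{2}-2\sum_{k=1}^{\ell-1}\Big(T_k-\frac{T_\ell}2\Big)^2 .
\]
If the product lies in a fixed finite set $U$, then every $T_k$, and hence every $s_j$, is bounded in terms of $U$ and $\ell$. This has probability $O_{U,\ell}(n^{-\ell/2})$. As $\ell$ is arbitrary, no exponent works.
\end{proof}

The last obstruction is parity.

\begin{lemma}\label{lem:even}
A finitely generated virtually abelian group whose holonomy group has even order satisfies no reverse Littlewood--Offord inequality for Rademacher signs.
\end{lemma}

\begin{proof}
We use the notation of Lemma~\ref{lem:embed}. By Cauchy's theorem, there is $g\in\Gamma$ for which $\sigma=f(g)$ has order $2$. Let $P=\Id-\sigma$, so that $P\sigma=-P$, and choose $a\in A$ with $Pa\ne0$. The inverse of a motion $(v,\sigma)$ is $(-\sigma v,\sigma)$, and $P(-\sigma v)=Pv$. For the sequence $ag,g,ag,g,\dots$ of length $2m$, every choice of signs therefore gives
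\[
P\,v\big(g_1^{\eps_1}\cdots g_{2m}^{\eps_{2m}}\big)=\sum_{k=1}^{2m}(-1)^{k-1}Pv(g_k)=m\,Pa .
\]
For large $m$, the product lies in any given finite set with probability zero.
\end{proof}

We can now put the pieces together.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The stated conditions are necessary by Lemmas~\ref{lem:growth}, \ref{lem:heisenberg} and~\ref{lem:even}. Conversely, suppose that they hold. The case $d=0$ is trivial, so let $d\ge1$, and let $S\subseteq\Gamma$ be finite. Map $\Gamma$ to $\RR^d\rtimes F$ as in Lemma~\ref{lem:embed}, and scale the inner product so that $\|v(g)\|\le1$ on $S$. Theorem~\ref{thm:motions} gives the inequality with exponent $d/2$ for the finite set $U=\{g:\|v(g)\|\le r\}$.

To see that this exponent is best possible, take $m$ copies of each element of a basis of $A$. The signed product then takes any given value with probability $O(m^{-d/2})$.
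\end{proof}

Finally, we show that the radius in Theorem~\ref{thm:motions} must grow at least linearly with $q$, already in the plane. In particular, no fixed radius gives a polynomial bound for the full group of planar motions.

\begin{prop}\label{prop:rotation}
Let $F$ be the group of rotations of the plane of order $q\ge3$. For every $n$ there are $g_1,\dots,g_n\in\RR^2\rtimes F$ with $\|g_k(0)\|\le1$ such that, for Rademacher signs,
\[
\Pr\big[\|g_1^{\eps_1}\cdots g_n^{\eps_n}(0)\|\le q/4\pi\big]\le Ce^{-cn},
\]
where $C,c>0$ depend only on $q$.
\end{prop}

\begin{proof}
Identify the plane with $\CC$, and put $\beta=2\pi/q$ and $\omega=e^{i\beta}$. Let $g_k$ be the rotation by $\beta$ about the point $k/(n\beta)$, so that $|g_k(0)|\le1$. With $T_k=\eps_1+\dots+\eps_k$ and $M=\sum_{k=0}^{n-1}\omega^{T_k}$, summation by parts gives
\[
X_n=\sum_{k=1}^n\big(\omega^{T_{k-1}}-\omega^{T_k}\big)\frac{k}{n\beta}=\frac1\beta\Big(\frac Mn-\omega^{T_n}\Big).
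\]
Thus $|X_n|\le1/2\beta=q/4\pi$ forces $|M|\ge n/2$. However,
\[
(1-\cos\beta)M+\omega^{T_n}-1=\sum_{k=1}^n\big(\omega^{T_k}-\omega^{T_{k-1}}\cos\beta\big)
\]
is a sum of bounded martingale differences. The Azuma--Hoeffding inequality, applied to its real and imaginary parts, finishes the proof.
\end{proof}

\section{Conclusion}\label{sec:conc}

We have classified the finitely generated groups in which a bound of the Erd\H{o}s--Beck type holds with an exponent depending only on the group. We have not been able to settle what happens when the exponent may also depend on the finite set $S$. The proof of Lemma~\ref{lem:growth} shows that the group must still be virtually nilpotent, and we believe that for lazy signs this is enough.

\begin{conj}\label{conj:nilpotent}
For every finite subset $S$ of a virtually nilpotent group, there are a finite set $U$ and constants $c,\alpha>0$ such that $\Pr[g_1^{\eps_1}\cdots g_n^{\eps_n}\in U]\ge cn^{-\alpha}$ for lazy signs and all $g_1,\dots,g_n\in S$.
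\end{conj}

For nilpotent groups of class two, this holds with $U=\{1\}$, by comparing two independent copies as in~\cite{HJNS}. Indeed, let $S=\{s_1,\dots,s_\ell\}$. The signed product equals $s_1^{x_1}\cdots s_\ell^{x_\ell}\prod_{a<b}[s_b,s_a]^{y_{ab}}$, where $x_b$ is the sum of the signs attached to $s_b$, and $y_{ab}$ is the sum of $\eps_i\eps_j$ over $i<j$ with $g_i=s_b$ and $g_j=s_a$. Given the signs attached to $s_1,\dots,s_{b-1}$, the vector $(x_b,y_{1b},\dots,y_{b-1,b})$ is a linear function of the signs attached to $s_b$. A lazy sign is the difference of two independent uniform bits, so by the Cauchy--Schwarz inequality this vector vanishes with conditional probability at least $(2n^2+1)^{-b}$. In higher class the equations are no longer linear in any one letter, and this argument stops working.

In the virtually abelian case, our method places the product in a bounded set, but does not say where in that set it lands.

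\begin{quest}
If $\Gamma$ is virtually abelian and the signs are lazy, can one take $U=\{1\}$ in Theorem~\ref{thm:main}?
\end{quest}

Lastly, we have made no attempt to optimise the radius in Theorem~\ref{thm:motions}, and our proof gives a value far above the linear lower bound of Proposition~\ref{prop:rotation}. For the trivial group $F$, the optimal radius is $\sqrt d$ by Theorem~\ref{thm:Beck}.

\begin{quest}
For a group $F\le O(d)$ of odd order, what is the least radius for which Theorem~\ref{thm:motions} holds? In particular, is it $O_d(|F|)$?
\end{quest}

\end{document}
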